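\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\begin{document}

\title[Common subsequences and random matrices]
{Common subsequences of words of unequal length and random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60B20, 60K35}

\begin{abstract}
We study the longest common subsequence of two independent uniformly
random words of lengths $n$ and $(1-\varepsilon)kn$ over an alphabet of
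$k$ letters. We prove that its expected length, divided by $n$, converges
to $1-\frac{k+1}{4(k-1)}\varepsilon^2+O(\varepsilon^{2+c})$, with an error
term uniform in $k$. This settles a conjecture of Bukh and Dong and gives
the exact constant for every alphabet. For $\varepsilon$ of order
$n^{-1/2}$ we express the limit law of the number of unmatched letters
through traceless Gaussian Unitary Ensemble random matrices. For somewhat
larger $\varepsilon$ the fluctuations are the sum of a Gaussian term, which
depends only on the longer word, and an asymptotically independent
Tracy--Widom term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $k\geq 2$ and let $u=u_1u_2\cdots$ and $w=w_1w_2\cdots$ be words whose
letters are independent and uniformly distributed in $\{1,\dots,k\}$. We
write $\LCS(n,m)$ for the length of the longest common subsequence of
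$u_1\cdots u_n$ and $w_1\cdots w_m$. Thus
$$ D(n,m)=n-\LCS(n,m) $$
is the least number of letters which have to be deleted from the first word
in order to obtain a subsequence of the second one.

If the letters of $u$ are matched greedily, each of them uses on average
$k$ letters of $w$. Deletions therefore become necessary when $m$ drops
below $kn$. For $0<\varepsilon<1$ we put
\begin{equation}\label{eq:gamma}
\gamma_{k,\varepsilon}
=\lim_{n\to\infty}\frac{\E\LCS\big(n,\lfloor(1-\varepsilon)kn\rfloor\big)}{n}.
\end{equation}
By superadditivity the limit exists and equals the supremum over $n$.

\begin{problem}\label{prob:constant}
What is the exact asymptotic behavior of $1-\gamma_{k,\varepsilon}$ as
$\varepsilon\to0$?
\end{problem}

This question is due to Bukh and Dong \cite{BD}. They proved that
$1-\gamma_{k,\varepsilon}$ is of order $\varepsilon^2$, uniformly in $k$,
and conjectured that it behaves like a constant multiple of
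$\varepsilon^2$, with a constant which approaches $\frac14$ for large $k$.
We shall answer it by studying a finer question.

\begin{problem}\label{prob:law}
What is the asymptotic distribution of $D(n,m)$ when $m$ is close to $kn$?
\end{problem}

\subsection{Case of no deletions}\label{sub:nodeletions}
In the greedy matching each letter of $w$ is the awaited one with
probability $\frac1k$, independently of the past. Hence a prescribed word
of length $n$ is a subsequence of $w_1\cdots w_m$ with probability
\begin{equation}\label{eq:binomial}
\PP\big(\operatorname{Bin}(m,\tfrac1k)\geq n\big),
\end{equation}
and this is also the probability that $D(n,m)=0$. The observation goes back
to Chv\'atal and Sankoff \cite{CS}, who introduced the constant
\eqref{eq:gamma} for words of equal length. Its value in that case is not
known for any $k\geq 2$.

\subsection{Case of large alphabets and of independent matches}
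More is known when the events $\{u_x=w_t\}$ are nearly independent. Kiwi,
Loebl and Matou\v{s}ek \cite{KLM} showed that the Chv\'atal--Sankoff
constant is asymptotic to $2/\sqrt k$ as $k\to\infty$. The evidence which
Bukh and Dong give for the value $\frac14$ also concerns large alphabets.

If these events are replaced by independent events of probability
$\frac1k$, one obtains the \emph{Bernoulli matching model}, which is
exactly solvable. Its law of large numbers is due to Sepp\"al\"ainen
\cite{Sep} and its Tracy--Widom fluctuations were found by Majumdar and
Nechaev \cite{MN}. In that model the analogue of
$1-\gamma_{k,\varepsilon}$ equals, for small $\varepsilon$,
\begin{equation}\label{eq:bernoulli}
\frac{k}{k-1}\big(1-\sqrt{1-\varepsilon}\big)^2
=\frac{k}{4(k-1)}\,\varepsilon^2+O(\varepsilon^3).
\end{equation}

\subsection{The main result: arbitrary alphabets}
The following theorem solves Problem \ref{prob:constant}.

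\begin{theorem}[Main theorem]\label{theo:main}
There are absolute constants $C,c>0$ such that for all $k\geq2$ and
$0<\varepsilon<1$
$$ \left|\,1-\gamma_{k,\varepsilon}-\frac{k+1}{4(k-1)}\,\varepsilon^2\right|
\leq C\varepsilon^{2+c}. $$
\end{theorem}

For binary words the constant equals $\frac34$. Since the estimate is
uniform, $(1-\gamma_{k,\varepsilon})/\varepsilon^2$ tends to $\frac14$
whenever $\varepsilon\to0$ and $k\to\infty$, in either order or
simultaneously. Notice also that the constant differs from the one in
\eqref{eq:bernoulli} for every $k$.

We turn to Problem \ref{prob:law}. Let $A$ be a $d\times d$ matrix from the
Gaussian Unitary Ensemble (GUE), that is, a random Hermitian matrix with
density proportional to $e^{-\frac12\Tr A^2}$. Its traceless part
$A-\frac1d(\Tr A)I$ is called a GUE$_0$ matrix. We denote by $M^0_d$ the
largest eigenvalue of this traceless part.

\begin{theorem}\label{theo:window}
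Let $k\geq 2$ be fixed and let $n,m\to\infty$ in such a way that
$(n-\frac mk)/\sqrt n\to x\in\R$. Then for each $d\geq1$
$$ \PP\big(D(n,m)\geq d\big)\longrightarrow
\PP\left(M_d^0+\sqrt{\frac1d+\frac1k}\;Z\leq x\sqrt{\frac{k+1}{k-1}}\right), $$
where $Z$ is a standard Gaussian variable independent of $M^0_d$.
\end{theorem}

Some words contain more subsequences than others, and this matters when the
number of deletions grows. Let $S$ be the conditional expectation, given
$w$, of the length of the longest prefix of $u$ which is a subsequence of
$w_1\cdots w_m$. It depends only on $w_1\cdots w_m$, and $\E S=\frac mk$.
We put
$$ \delta=\frac{k+1}{4(k-1)}\cdot\frac{(n-\frac mk)^2}{n},\qquad
\delta^\star=\frac{k+1}{4(k-1)}\cdot\frac{(n-S)^2}{n}. $$

\begin{theorem}\label{theo:TW}
Let $k\geq2$ be fixed and let $n,m\to\infty$ in such a way that $m<kn$,
$\delta\to\infty$ and $\delta\leq n^{1/101}$. Then
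$$ \left(\frac{\delta^\star-\delta}{\sqrt{\delta/k}},\
\frac{\LCS(n,m)-n+\delta^\star}{\delta^{1/3}}\right) $$
converges in distribution to a pair of independent random variables. The
first one is standard Gaussian and the second one has the GUE Tracy--Widom
distribution. In particular,
$\big(\LCS(n,m)-n+\delta\big)/\sqrt{\delta/k}$ is asymptotically standard
Gaussian.
\end{theorem}

All three theorems are proved in Section \ref{sec:proof}.

\subsection{Case of few deletions revisited}
For $d=1$ we have $M_1^0=0$ and the limit in Theorem \ref{theo:window} is
$\PP\big(\sqrt{1-1/k}\,Z\leq x\big)$, in agreement with
\eqref{eq:binomial}. The first new case is $d=2$. Here $\sqrt2\,M^0_2$ is
distributed as the length of a standard Gaussian vector in $\R^3$, which is
the law found by Deutsch, Hildebrand and Wilf \cite{DHW} for the longest
increasing subsequence of a $321$-avoiding permutation.

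\subsection{Idea of the proof}
Our argument has a parallel in the work of \'Sniady \cite{Sni} on permutations without long
decreasing subsequences. He regards a Young tableau with $d$ rows as the
history of $d$ non-colliding particles started from $1,\dots,d$. On the
diffusive scale the determinantal formula of Karlin and McGregor \cite{KM}
then produces the eigenvalue density of GUE$_0$.

The table of the numbers $D(n,m)$ is also the history of non-colliding
particles started from $1,2,\dots$. Each particle stands on a letter of
$u$, advances when this letter is read in $w$, and pushes the particles
which are in its way. This system is used in \cite{BD}; a periodic version
is the frog dynamics of Bukh and Cox \cite{BC}. If the particles had
independent clocks, the $d$-th one would follow the first row of a random
Young diagram with at most $d$ rows, and the determinantal calculation
would apply (Lemma \ref{lem:GUE}).

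For a fixed alphabet the clocks are far from independent, since all
particles which stand on the same letter jump together. Our main
observation (Lemma \ref{lem:equal}) is that any two particles stand on
equal letters for a fraction $\frac{2}{k+1}$ of the time. This exceeds
$\frac1k$ because two particles on equal letters wait twice as long for the
next jump as two particles on different letters. The fraction is the same
for all pairs, so on the diffusive scale the clocks become independent
Brownian motions plus one common Brownian motion (Lemma
\ref{lem:coupling}). The common motion only translates the system. In the
language of matrices it changes the trace and leaves GUE$_0$ intact.

For last passage percolation with independent weights, Brownian
approximations of this kind were developed in \cite{GW,BM,BS}, and the
analogue of Theorem \ref{theo:main} is due to Martin \cite{Mar}. In order
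to reach a number of deletions proportional to $n$ we cut the words into
blocks and use a union bound, in the spirit of \cite{KLM,BD}.

\subsection{Final remarks}
We did not optimize the exponents; the proof gives $c=\frac1{1500}$ in
Theorem \ref{theo:main}. Our method does not determine
$\gamma_{k,\varepsilon}$ or the limit law for a fixed $\varepsilon$. It
would be interesting to know whether a splitting into a Gaussian part and a
Tracy--Widom part persists there.

\section{Proof of the main result}\label{sec:proof}

For integers $i\geq1$ and $t\geq0$ we define
$$ X_i(t)=\min\{x: D(x,t)\geq i\}. $$
The function $x\mapsto D(x,t)$ vanishes at $0$, is unbounded, and has
increments in $\{0,1\}$. It follows that $X_1(t)<X_2(t)<\cdots$, that
$X_i(0)=i$, and that
\begin{equation}\label{eq:duality}
D(n,m)\geq i\iff X_i(m)\leq n.
\end{equation}
We put
\begin{equation}\label{eq:clocks}
\xi_i(t)=\one\{u_{X_i(t-1)}=w_t\},\qquad
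Y_i(t)=\sum_{s=1}^t\Big(\xi_i(s)-\frac1k\Big).
\end{equation}
Each $Y_i$ is a martingale for the filtration
$\F_t=\sigma(u,w_1,\dots,w_t)$. We shall run the system up to an integer
time $kT$. For a family $y$ of functions $y_1,y_2,\dots$ on $[0,T]$ let
$$ \El_j(y)=\sup_{0=t_0\leq t_1\leq\cdots\leq t_j=T}\
\sum_{i=1}^j\big(y_i(t_i)-y_i(t_{i-1})\big). $$
This functional is $2j$-Lipschitz in the supremum norm. Adding the same
function $g$ to all $y_i$ increases it by $g(T)-g(0)$.

The first two lemmas are known; we include their short proofs.

\begin{lemma}\label{lem:particles}
With the convention $X_0=0$ we have
\begin{equation}\label{eq:dynamics}
X_i(t)=\max\big\{X_i(t-1)+\xi_i(t),\ X_{i-1}(t)+1\big\}.
\end{equation}
Consequently, for $y_i(t)=Y_i(\lfloor kt\rfloor)$,
\begin{equation}\label{eq:lpp}
X_j(kT)=j+T+\El_j(y).
\end{equation}
\end{lemma}

\begin{proof}
The number $x=X_i(t)-1$ is the length of the longest prefix of $u$ which
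can be embedded in $w_1\cdots w_t$ with at most $i-1$ deletions. The
inequality $\geq$ in \eqref{eq:dynamics} follows by extending an embedding
by one match or one deletion. For the converse we may assume $x\geq 1$, and
we look at the letter $u_x$ in an embedding of this prefix. If it is
deleted, then $x\leq X_{i-1}(t)$. If it is matched before time $t$, then
$x<X_i(t-1)$. If it is matched with $w_t$, then $x\leq X_i(t-1)$, and
equality forces $\xi_i(t)=1$. This proves \eqref{eq:dynamics}.

Iteration in $t$ gives
$X_i(t)=\max_{0\leq s\leq t}\big(X_{i-1}(s)+1+\sum_{s<r\leq t}\xi_i(r)\big)$,
and iteration in $i$ gives \eqref{eq:lpp}.
\end{proof}

The next lemma is due to Baryshnikov \cite{Bar} and to Gravner, Tracy and
Widom \cite{GTW}. We derive it from Young tableaux by a calculation of the
kind found in \cite{Joh,Sni}.

\begin{lemma}\label{lem:GUE}
If $B_1,\dots,B_j$ are independent standard Brownian motions, then
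$$ M_j=\frac{1}{\sqrt T}\,\El_j(B_1,\dots,B_j) $$
is distributed as the largest eigenvalue of a $j\times j$ GUE matrix.
\end{lemma}

\begin{proof}
By scaling, the law of $M_j$ does not depend on $T$. Let
$\Pi_1,\dots,\Pi_j$ be independent Poisson processes of rate $1$ on
$[0,T]$. The labels of their consecutive jumps form a random word. Let
$\lambda$ be its Robinson--Schensted--Knuth shape. Then $\lambda_1$ is the
length of the longest weakly increasing subsequence, which equals
$\El_j(\Pi)$. By Donsker's theorem $(\lambda_1-T)/\sqrt T$ converges in
distribution to $M_j$ as $T\to\infty$.

Put $h_i=\lambda_i+j-i$ and $\Delta(h)=\prod_{i<l}(h_i-h_l)$. Each word of
length $|\lambda|$ has probability $e^{-jT}T^{|\lambda|}/|\lambda|!$. There
are $\Delta(h)/\prod_{i<j}i!$ semistandard tableaux of shape $\lambda$ with
entries at most $j$. The standard tableaux of this shape, being histories
of non-colliding particles, are counted by the Karlin--McGregor determinant
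$$ |\lambda|!\,\det\left[\frac1{(\lambda_i-i+l)!}\right]_{1\leq i,l\leq j}
=|\lambda|!\,\frac{\Delta(h)}{h_1!\cdots h_j!}. $$
Hence, with $z_i=(h_i-T)/\sqrt T$, the probability of $\lambda$ equals
$$ \frac{\Delta(z)^2}{\prod_{i<j}i!}\
\prod_{i=1}^j\frac{e^{-T}T^{h_i}}{h_i!}. $$
By Stirling's formula this expression, multiplied by $T^{j/2}$, converges
locally uniformly to
$(2\pi)^{-j/2}\Delta(z)^2e^{-|z|^2/2}/\prod_{i<j}i!$. The latter is the
probability density of the ordered eigenvalues of GUE, so Scheff\'e's lemma
completes the proof.
\end{proof}

We need two standard facts about this distribution. First,
\begin{equation}\label{eq:TW}
\lim_{j\to\infty}\PP\big(j^{1/6}(M_j-2\sqrt j)\leq s\big)=F_2(s),
\end{equation}
where $F_2$ is the (continuous) GUE Tracy--Widom distribution function
\cite{TW}. In particular the median of $M_j$ is $2\sqrt j+O(1)$. Second,
the largest eigenvalue is $1$-Lipschitz in the Hilbert--Schmidt norm, so
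Gaussian concentration gives
\begin{equation}\label{eq:concentration}
\PP\big(|M_j-2\sqrt j|>s\big)\leq Ce^{-cs^2}\qquad(j\geq1,\ s\geq0).
\end{equation}

From now on $T$ is larger than a suitable absolute constant, and
$$ \Lambda=T^{0.001},\qquad d\leq T^{0.01},\qquad
a=\sqrt{\frac{k-1}{k+1}},\qquad b=\frac{a}{\sqrt k}. $$
Note that $\frac13\leq a^2<1$. The constants $C$, $c$ and those implied by
$O(\cdot)$ are absolute; in particular they do not depend on $k$. An event
holds \emph{with overwhelming probability} if it fails with probability at
most $Ce^{-c\Lambda}$. This property is preserved by intersections of
$T^{O(1)}$ events.

Freedman's inequality \cite{Fre} states that a martingale started at $0$,
with increments bounded by $1$ and with the sum of conditional variances at
most $v$, leaves $(-z,z)$ with probability at most
$2\exp\big(-z^2/(2v+2z)\big)$. We use it in the following form.
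\begin{itemize}
\item[(F)] Let $L\geq1$. A martingale started at $0$, with increments
bounded by $1$ and conditional variances at most $\frac2k$, stays in
$[-\Lambda\sqrt L,\Lambda\sqrt L]$ during its first $kL$ steps with
overwhelming probability.
\end{itemize}

In the next two lemmas we allow arbitrary deterministic initial positions
$1\leq X_1(0)<\cdots<X_d(0)$. The particles and the martingales $Y_i$ are
then defined by \eqref{eq:clocks} and \eqref{eq:dynamics}. By induction on
$i$, each particle moves by at most $1$ in each step.

\begin{lemma}\label{lem:equal}
With overwhelming probability, for all $1\leq i<j\leq d$ and all
$t\leq kT$,
\begin{equation}\label{eq:equal}
\left|\frac1k\sum_{s=0}^{t-1}
\Big(\one\{u_{X_i(s)}=u_{X_j(s)}\}-\frac2{k+1}\Big)\right|\leq T^{0.85}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: pushes are rare.} Let
$$ R_i(t)=X_i(t)-X_i(0)-\frac tk-Y_i(t) $$
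be the number of times the particle $i$ has been pushed. It is
non-decreasing, and $R_1=0$. At a time $s$ of a push we have
$X_i(s)=X_{i-1}(s)+1$, hence $R_i(s)\leq R_{i-1}(s)+Y_{i-1}(s)-Y_i(s)$. By
(F) and induction on $i$, with overwhelming probability
\begin{equation}\label{eq:pushes}
\max_{t\leq kT}|Y_i(t)|\leq\Lambda\sqrt T,\qquad
R_i(kT)\leq 2d\Lambda\sqrt T\qquad(1\leq i\leq d).
\end{equation}
On this event the particles stay in the deterministic set
$\mathcal S=\mathbb Z\cap\bigcup_i[X_i(0),X_i(0)+2T]$, which has at most
$3dT$ elements.

\emph{Step 2: free walkers.} A \emph{free walker} is a particle which
advances when the letter on which it stands is read in $w$, and which is
never pushed. Consider first two free walkers on two independent uniformly
random words, driven by the same $w$. Let $e(s)$ be the indicator that at
time $s$ they stand on equal letters. We condition on $w_1,\dots,w_s$ and
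on the letters up to the current positions. If $e(s)=1$, then both walkers
jump with probability $\frac1k$, and otherwise neither does. If $e(s)=0$,
then exactly one jumps with probability $\frac2k$, and otherwise neither
does. After any jump the two letters are equal with probability $\frac1k$.
Thus $e$ passes from $1$ to $0$ with probability $\frac{k-1}{k^2}$ and from
$0$ to $1$ with probability $\frac{2}{k^2}$. It follows that
\begin{equation}\label{eq:twostate}
e(t)-e(0)+\frac{k+1}{k^2}\sum_{s=0}^{t-1}\Big(e(s)-\frac2{k+1}\Big)
\end{equation}
is a martingale to which (F) applies.

Let $\ell=\lceil T^{1/3}\rceil$. We cut the time interval $[0,kT]$ into
blocks of $k\ell$ steps and a shorter remainder. For each block and each
$x\in\mathcal S$ we start a free walker on $u$ from $x$ at the beginning of
the block. With overwhelming probability the following holds for all blocks
and all $x<x'$ in $\mathcal S$.
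\begin{enumerate}
\item[(i)] Each of the walkers makes between $\ell/2$ and $2\ell$ jumps
during the block.
\item[(ii)] If $x'-x>2\ell$, then for the walkers started from $x$ and $x'$
the sum $\frac1k\sum_s\big(e(s)-\frac2{k+1}\big)$ over the block is
$O(\Lambda\sqrt\ell)$.
\item[(iii)] The segments of $u$ of length $\lceil\Lambda\rceil$ which
begin at $x$ and at $x'$ are different.
\end{enumerate}
Indeed, (i) follows from (F). In (ii) the segments $u_x\cdots u_{x+2\ell}$
and $u_{x'}\cdots u_{x'+2\ell}$ are disjoint, so they can be extended to
two independent infinite words. On the event (i) the walkers do not see the
extensions, and we apply (F) to \eqref{eq:twostate}. Finally, the two
segments in (iii) coincide with probability $k^{-\lceil\Lambda\rceil}$,
whether or not they overlap.

\emph{Step 3: close encounters are rare.} Fix $i<j$ and put $G=X_j-X_i\geq1$
and $\beta(t)=\xi_j(t)-\xi_i(t)\in\{-1,0,1\}$. We call $t$ a \emph{solo
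step} if $\beta(t)\neq0$. For an integer $1\leq g\leq4\ell$ let $N_g$ be
the number of solo steps $t\leq kT$ with $G(t-1)=g$. For an integer $z$ and
$\beta\in\{-1,0,1\}$ we have the discrete Tanaka identity
$$ |z+\beta|-|z|=\sgn(z)\,\beta+\one\{z=0\}\,|\beta|. $$
We apply it with $z=G(t-1)-g$ and sum over $t$. The increments of $G$
differ from $\beta(t)$ only by the pushes, hence
\begin{multline*}
N_g\leq|G(kT)-G(0)|+R_i(kT)+R_j(kT)\\
+\Big|\sum_{t\leq kT}\sgn\big(G(t-1)-g\big)\beta(t)\Big|.
\end{multline*}
The last sum is a martingale as in (F). Together with \eqref{eq:pushes}
this shows that with overwhelming probability
\begin{equation}\label{eq:solo}
\sum_{g=1}^{4\ell}N_g=O\big(\ell d\Lambda\sqrt T\big).
\end{equation}

We now work on the intersection of all the above events. We call a block
\emph{regular} if $G>2\ell$ at its beginning and neither $i$ nor $j$ is
pushed during it. By \eqref{eq:pushes}, at most $4d\Lambda\sqrt T$ blocks
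contain a push of $i$ or $j$. Consider any other irregular block. In it
both particles are free walkers, so by (i) we have $G\leq4\ell$ throughout,
and the particle $i$ jumps at least $\ell/2$ times. By (iii) the two
particles cannot make $\lceil\Lambda\rceil$ joint jumps without a solo step
in between. If the block has $N$ solo steps, then
$\ell/2\leq N+(N+1)\Lambda$, and so $N\geq c\ell/\Lambda$. Comparison with
\eqref{eq:solo} shows that there are $O(d\Lambda^2\sqrt T)$ irregular
blocks in total.

\emph{Step 4: conclusion.} By (ii), a regular block contributes
$O(\Lambda\sqrt\ell)$ to the left-hand side of \eqref{eq:equal}. An
irregular or incomplete block contributes at most $\ell$. The total is
$$ O\Big(\frac T\ell\,\Lambda\sqrt\ell+\ell d\Lambda^2\sqrt T\Big)
=O\big(d\Lambda^2T^{5/6}\big)=O\big(T^{0.846}\big), $$
as required.
\end{proof}

The next lemma is a strong invariance principle for martingales, in the
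tradition of Morrow and Philipp \cite{MP}. The device of completing the
covariance by a Gaussian vector is standard, see for example \cite{BO}. We
give the proof because we need uniformity in $k$ and $d$.

\begin{lemma}\label{lem:coupling}
On an extension of the probability space there exist independent standard
Brownian motions $B_0,B_1,\dots,B_d$ such that with overwhelming
probability
$$ \max_{1\leq i\leq d}\ \sup_{0\leq t\leq T}\
\big|Y_i(\lfloor kt\rfloor)-aB_i(t)-bB_0(t)\big|\leq T^{0.483}. $$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the $d\times d$ matrix with entries
$a^2\one\{i=j\}+b^2$. The conditional covariance matrix $V_t$ of
$Y(t)-Y(t-1)$ given $\F_{t-1}$ has entries
$$ \frac1k\one\{u_{X_i(t-1)}=u_{X_j(t-1)}\}-\frac1{k^2}. $$
Put $L=\lceil T^{0.96}\rceil$ and $\eta=T^{0.87}$. This time we cut
$[0,kT]$ into at most $T^{0.04}$ blocks of $kL$ steps and a shorter
remainder. Since $a^2+b^2=1-\frac1k$ and $b^2=\frac2{k+1}-\frac1k$, Lemma
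\ref{lem:equal} shows that with overwhelming probability every block
satisfies, in the operator norm,
\begin{equation}\label{eq:bracket}
\Big\|\sum_{t\in\text{block}}V_t-L\Sigma\Big\|\leq2dT^{0.85}\leq\eta.
\end{equation}

Fix a block, number its steps $1,\dots,kL$, and condition on $u$ and on the
letters of $w$ which precede it. Let $\tau$ be the largest $s\leq kL$ such
that $V_1+\cdots+V_s\leq L\Sigma+\eta I$ in the order of symmetric
matrices. These partial sums increase, so the event $\{s\leq\tau\}$ is
known before step $s$. Let $U_s$ be the increment of $Y$ over the first
$\min(s,\tau)$ steps of the block and let
$$ Q_s=L\Sigma+2\eta I-\sum_{t\leq\min(s,\tau)}V_t. $$
The matrix $Q_s$ is known before step $s$, and $Q_s\geq\eta I$.

Write $\Nor(Q)$ for a centered Gaussian vector with covariance $Q$. For a
function $f$ on $\R^d$ which is $1$-Lipschitz in the Euclidean norm let
$f_Q(z)=\E f(z+\Nor(Q))$. If $Q\geq\eta I$, the third derivative of $f_Q$
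in any unit direction is $O(1/\eta)$; to see this, put one derivative on
$f$ and two on the density of $\Nor(\eta I)$. For $s\leq\tau$ the number
$f_{Q_{s-1}}(U_{s-1})$ is the conditional mean of
$f_{Q_s}\big(U_{s-1}+\Nor(V_s)\big)$. Conditionally on the past, the
vectors $U_s-U_{s-1}$ and $\Nor(V_s)$ have the same mean and covariance.
Their third absolute moments are $O(d^{3/2}/k)$, because
$|U_s-U_{s-1}|\leq\sqrt d$ and $\Tr V_s\leq d/k$. Taylor's formula gives
$$ \E f_{Q_s}(U_s)-\E f_{Q_{s-1}}(U_{s-1})
=O\Big(\frac{d^{3/2}}{k\eta}\Big). $$
We sum over $s$ and use $|f_{Q_0}(0)-f_{L\Sigma}(0)|\leq\sqrt{2d\eta}$. For
the vector $\widetilde U=U_{kL}+\Nor(Q_{kL})$, in which the Gaussian term
is sampled with fresh randomness, we obtain
$$ \big|\E f(\widetilde U)-\E f\big(\Nor(L\Sigma)\big)\big|
=O\Big(\frac{Ld^{3/2}}{\eta}+\sqrt{d\eta}\Big)=O(T^{0.44}). $$
By the Kantorovich--Rubinstein duality, $\widetilde U$ can be coupled with
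a vector $\Gamma$ distributed as $\Nor(L\Sigma)$ in such a way that
$\E|\widetilde U-\Gamma|=O(T^{0.44})$.

We perform this coupling block after block, each time conditionally on $u$
and on everything constructed in the earlier blocks. (Only finitely many
letters are involved, so no question of measurability arises.) We get
vectors $\widetilde U^{(r)}$ and $\Gamma^{(r)}$ indexed by the blocks. The
conditional law of $\Gamma^{(r)}$ does not depend on the past, so the
vectors $\Gamma^{(r)}$ are independent. Put
$$ \kappa_r=\min\left\{1,\
\frac{\|\widetilde U^{(r)}-\Gamma^{(r)}\|_\infty}{3\Lambda\sqrt L}\right\}. $$
The conditional mean of $\kappa_r$ given the past is $O(T^{-0.04})$, and
$e^{\kappa_r}\leq1+2\kappa_r$. Hence $\E\exp\big(\sum_r\kappa_r\big)=O(1)$,
and $\sum_r\kappa_r\leq\Lambda$ with overwhelming probability.

On the event \eqref{eq:bracket} we have $\tau=kL$ and
$Q_{kL}\leq3\eta I$ in every block. Thus with overwhelming probability each
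coordinate of each $\widetilde U^{(r)}$ differs from the corresponding
increment of $Y$ by at most $\Lambda\sqrt\eta$. By (F) and the Gaussian
tail bound, also
$\|\widetilde U^{(r)}-\Gamma^{(r)}\|_\infty\leq3\Lambda\sqrt L$ for all $r$
with overwhelming probability, and then the truncation in $\kappa_r$ has no
effect. It follows that at the ends of the blocks each coordinate of $Y$
differs from that of the partial sum of the vectors $\Gamma^{(r)}$ by at
most
$$ 3\Lambda^2\sqrt L+T^{0.04}\Lambda\sqrt\eta=O(T^{0.482}). $$

The process $(aB_i+bB_0)_{1\leq i\leq d}$ has covariance $\Sigma$ per unit
of time. We can therefore choose $B_0,\dots,B_d$ so that its increment over
$[(r-1)L,rL]$ is $\Gamma^{(r)}$. Within each block, and within the
remainder, all coordinates of both processes oscillate by
$O(\Lambda\sqrt L)$ with overwhelming probability. This finishes the proof.
\end{proof}

We return to the initial positions $X_i(0)=i$. By \eqref{eq:lpp} and Lemma
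\ref{lem:coupling}, with overwhelming probability
\begin{equation}\label{eq:key}
X_j(kT)=T+bB_0(T)+a\sqrt T\,M_j+O(T^{0.493})\qquad\text{for all }j\leq d,
\end{equation}
where $M_1,\dots,M_d$ are as in Lemma \ref{lem:GUE} and are jointly
independent of $B_0$. In view of \eqref{eq:concentration}, with
overwhelming probability
\begin{equation}\label{eq:lln}
\big|X_j(kT)-T-2a\sqrt{jT}\big|\leq\Lambda\sqrt T
\qquad\text{for all }j\leq T^{0.01}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We may assume that $\varepsilon$ is smaller than a suitable absolute
constant. Put
$$ T=\lceil\varepsilon^{-2.01}\rceil,\qquad
K=\frac{\varepsilon^2T}{4a^2},\qquad \zeta=\Lambda^{-1/3}. $$
Then $K$ is of order $T^{1/201}$, we have $2a\sqrt{KT}=\varepsilon T$, and
$\zeta\leq\varepsilon^{1/1500}$. We abbreviate $X_j=X_j(kT)$. Since
$K/T=\frac{k+1}{4(k-1)}\varepsilon^2$, it is enough to prove that
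\begin{equation}\label{eq:goal}
(1-3\zeta)\frac KT\leq1-\gamma_{k,\varepsilon}\leq(1+2\zeta)\frac KT.
\end{equation}

\emph{Step 1: the upper bound.} Let $n=\lceil T/(1-\varepsilon)\rceil$ and
$j=\lceil(1+\zeta)K\rceil$. On the event \eqref{eq:lln}
$$ X_j\geq T+\varepsilon T
\Big(\sqrt{1+\zeta}-\frac{\Lambda}{2a\sqrt K}\Big)>n, $$
because $\Lambda/\sqrt K$, $\varepsilon$ and $1/(\varepsilon T)$ are all
$o(\zeta)$. By \eqref{eq:duality},
$$ \E D(n,kT)\leq j+Cne^{-c\Lambda}\leq(1+2\zeta)K. $$
We have $kT\leq(1-\varepsilon)kn$ and $n\geq T$, and the limit in
\eqref{eq:gamma} is a supremum. The upper bound in \eqref{eq:goal} follows.

\emph{Step 2: a crude estimate for all $j$.} If $X_j>x$, then
$u_1\cdots u_x$ becomes a subsequence of $w_1\cdots w_{kT}$ after fewer
than $j$ deletions. The set of deleted positions can be chosen in
$\sum_{i<j}\binom xi\leq T^{j-1}(1+\frac1T)^x$ ways. Let
$\frac2T\leq h\leq\frac12$. We bound \eqref{eq:binomial} by Chernoff's
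inequality with the parameter $2h$, using $e^{2h}-1\leq2h+4h^2$. For every
integer $z\geq0$ this gives
$$ \PP(X_j>T+z)\leq T^{j-1}e^{1+z/T}\,e^{-2hz+j+4Th^2}. $$
Therefore
\begin{equation}\label{eq:crude0}
\E e^{h(X_j-T)}\leq1+\sum_{z\geq0}e^{h(z+1)}\,\PP(X_j>T+z)
\leq T^{2j}e^{4Th^2}.
\end{equation}
Now put
$$ \mu=\frac{\sqrt\Lambda}{K},\qquad
\theta=\frac{\mu\varepsilon}{2a^2},\qquad
h=\frac{4\theta\log T}{\mu}=\frac{2\varepsilon\log T}{a^2}. $$
This value of $h$ is admissible and $h\geq2\theta$. We have
$\theta^2T/\mu=\mu K/a^2\leq3\sqrt\Lambda$, so \eqref{eq:crude0} and
Jensen's inequality give, for all $j\geq1$,
\begin{equation}\label{eq:crude}
\big(\E e^{2\theta(X_j-T)}\big)^{1/2}
\leq\big(\E e^{h(X_j-T)}\big)^{\theta/h}
\leq\exp\Big(\frac{\mu j}2+48\sqrt\Lambda\log T\Big).
\end{equation}

\emph{Step 3: the generating function of one block.} We claim that
\begin{equation}\label{eq:W}
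W:=\sum_{j\geq1}e^{-\mu j}\,\E e^{\theta(X_j-T)}\leq e^{(1+\zeta)\mu K}.
\end{equation}
Since $\mu T^{0.01}\geq c\sqrt\Lambda\,T^{0.005}$, inequality
\eqref{eq:crude} shows that the terms with $j>T^{0.01}$ contribute $o(1)$
in total. Consider the remaining terms. By the Cauchy--Schwarz inequality
and \eqref{eq:crude}, the complement of the event \eqref{eq:lln}
contributes at most
$CT^{0.01}\exp\big(48\sqrt\Lambda\log T-c\Lambda\big)=o(1)$. On the event
\eqref{eq:lln} we have
$$ \theta(X_j-T)-\mu j\leq2\mu\sqrt{jK}-\mu j+\theta\Lambda\sqrt T
\leq\mu K+o(1), $$
because $\theta\Lambda\sqrt T=\Lambda^{3/2}/(a\sqrt K)$. Thus
$W\leq Te^{\mu K}$. As $\log T\leq\Lambda^{1/6}=\zeta\mu K$, this proves
\eqref{eq:W}.

\emph{Step 4: the lower bound.} We keep $k$, $\varepsilon$, $T$ fixed and
let $n\to\infty$. Put $N=\lceil(1-\varepsilon)n/T\rceil$ and
$D_0=(1-3\zeta)Kn/T$. We cut $w_1\cdots w_{NkT}$ into $N$ blocks of length
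$kT$.

Given positive integers $j_1,\dots,j_N$, define $0=z_0<z_1<\cdots<z_N$ as
follows: $z_r-z_{r-1}$ is the value of $X_{j_r}$ computed for the word
$u_{z_{r-1}+1}u_{z_{r-1}+2}\cdots$ and the $r$-th block of $w$. By
\eqref{eq:duality}, once the first $r$ blocks are given, $z_r$ is a
stopping time for the sequence of the letters of $u$. The letters after
position $z_r$ are therefore fresh. It follows that the increments
$z_r-z_{r-1}$ are independent and distributed as $X_{j_r}$.

Suppose that $D(n,NkT)\leq D_0$. Then there are
$0=n_0\leq\cdots\leq n_N=n$ and positive integers $j_r$ with
$\sum_rj_r\leq D_0+N$ such that $u_{n_{r-1}+1}\cdots u_{n_r}$ embeds in the
$r$-th block with fewer than $j_r$ deletions. Every suffix of this piece
has the same property, so by induction $z_r\geq n_r$ for all $r$. In
particular $z_N\geq n$. The union bound over $(j_r)$ and Markov's
inequality give
\begin{align*}
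\PP\big(D(n,NkT)\leq D_0\big)
&\leq\sum_{j_1+\cdots+j_N\leq D_0+N}e^{-\theta(n-NT)}
\prod_{r=1}^N\E e^{\theta(X_{j_r}-T)}\\
&\leq e^{\mu(D_0+N)-\theta(n-NT)}\,W^N.
\end{align*}
We have $N\leq\frac nT+1$, $n-NT\geq\varepsilon n-T$ and
$\theta\varepsilon=2\mu K/T$. By \eqref{eq:W}, up to a summand which does
not depend on $n$, the logarithm of the last bound is at most
$$ \frac{\mu n}{T}\Big((1-3\zeta)K+1-2K+(1+\zeta)K\Big)
=\frac{\mu n}{T}(1-2\zeta K). $$
This tends to $-\infty$, since $\zeta K\geq1$. As
$D\big(n,\lfloor(1-\varepsilon)kn\rfloor\big)\geq D(n,NkT)$, the lower
bound in \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:window}]
Put $T=m/k$, so that $(n-T)/\sqrt T\to x$. By \eqref{eq:duality} and
\eqref{eq:key}, the probability in question converges to
$\PP\big(M_d+Z'/\sqrt k\leq x/a\big)$, where $Z'$ is a standard Gaussian
variable independent of $M_d$. For a GUE matrix $A$ the number
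$\frac1d\Tr A$ is a centered Gaussian variable of variance $\frac1d$,
independent of the traceless part of $A$. By Lemma \ref{lem:GUE} the
variable $M_d+Z'/\sqrt k$ is therefore distributed as
$M^0_d+\sqrt{1/d+1/k}\;Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:TW}]
Write $T=m/k=(1-\varepsilon)n$. Then $\delta=\varepsilon^2n/(4a^2)$, so
$\varepsilon=O(\sqrt{\delta/n})$ and $T\sim n$. The symbols $O_{\PP}$ and
$o_{\PP}$ denote estimates which hold in probability.

We first identify the common Brownian motion. Let
$p=\lfloor T^{0.01}/2\rfloor$. We apply Lemma \ref{lem:coupling} to $d=2p$
particles with the initial positions
$$ X_i(0)=i,\qquad X_{p+i}(0)=p+i(m+1)\qquad(1\leq i\leq p). $$
The first $p$ particles are not affected by the others, so \eqref{eq:key}
holds for $j\leq p$. The last $p$ particles are never pushed and they read
disjoint parts of $u$. Conditionally on $w$, the variables
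$Y_{p+1}(m),\dots,Y_{2p}(m)$ are thus independent, with mean $S-T$. The
expectation of the conditional variance of each of them is at most $T$.
Their average is therefore $S-T+O_{\PP}(\sqrt{T/p})$. By Lemma
\ref{lem:coupling} the same average is
$bB_0(T)+O_{\PP}(\sqrt{T/p}+T^{0.483})$. Hence
\begin{equation}\label{eq:common}
S-T=bB_0(T)+O_{\PP}(T^{0.495}).
\end{equation}

Put $Z=-B_0(T)/\sqrt T$ and
$$ \rho=\frac{n-T-bB_0(T)}{a\sqrt T}
=2\sqrt\delta+\frac{Z}{\sqrt k}+O(\varepsilon\sqrt\delta). $$
By \eqref{eq:common} we have
$2\sqrt{\delta^\star}=\rho+O_{\PP}(T^{-0.005})$. Since
$\delta^{1/6}\leq n^{1/606}$, this error is $o_{\PP}(\delta^{-1/6})$. It
follows that
$$ \delta^\star=\frac{\rho^2}4+o_{\PP}(\delta^{1/3}),\qquad
\frac{\rho^2}4=\delta+Z\sqrt{\delta/k}+O_{\PP}(1). $$
It remains to find the joint limit law of $Z$ and
$\big(\frac{\rho^2}{4}-D(n,m)\big)/\delta^{1/3}$.

Fix $s\in\R$ and let $j=\lceil\frac{\rho^2}4-s\delta^{1/3}\rceil$. This
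random index is a function of $Z$. In probability, $j/\delta\to1$ and
$j^{1/6}(\rho-2\sqrt j)\to s$. In particular $1\leq j\leq p$ with
probability tending to one. Outside an event of vanishing probability,
\eqref{eq:duality} and \eqref{eq:key} give
\begin{align*}
\frac{\rho^2}4-D(n,m)\leq s\delta^{1/3}
&\iff X_j(m)\leq n\\
&\iff M_j\leq\rho+O(T^{-0.007})\\
&\iff j^{1/6}(M_j-2\sqrt j)\leq s+o_{\PP}(1).
\end{align*}
The family $M_1,\dots,M_p$ is independent of $Z$. By \eqref{eq:TW} and the
continuity of $F_2$, for every $z\in\R$ the probability that the above
event occurs together with $\{Z\leq z\}$ converges to
$\PP(Z\leq z)\,F_2(s)$. This finishes the proof.
\end{proof}

\end{document}
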